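\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Da}{\Delta_1}
\newcommand{\Db}{\Delta_2}
\newcommand{\ks}{k^\star}
\newcommand{\dist}{\operatorname{dist}}

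\title{Nucleation of multi-type particle systems in large closed volumes:\\
Brownian and Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decay of a supersaturated vapour with any number of particle types under a
dynamics that conserves particles. The system lives on a torus of volume $e^{\beta\Theta}$
in dimension $d\ge2$, and the inverse temperature $\beta$ tends to infinity.

For interacting Brownian particles with smooth finite-range pair potentials, we define a
barrier $\Gamma$ by a minimax over all the ways in which clusters can deform, merge and
split. We prove that the vapour has lifetime $e^{\beta(\Gamma-\Theta)+o(\beta)}$ when
$\Gamma/2<\Theta<\Gamma$ and all types are present. This needs a non-degeneracy condition,
but no knowledge of ground states or droplet shapes. Without the condition the exponent is
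still determined to arbitrary precision, outside a countable set of activities. For nearly
sticky discs we compute $\Gamma$.

For Kawasaki dynamics we prove upper and lower bounds that hold for every finite-range pair
interaction. They coincide for the two-type lattice gas of den Hollander, Nardi and Troiani,
whose behaviour in large volumes was an open problem. The barrier turns out to be
$\Gamma^\star-3[U-2\Da]_+$, where $\Gamma^\star$ is the barrier in a box with an open
boundary. Hence for $\Da<U/2$ the open box does not predict the nucleation rate of the gas
that it is meant to represent.
\end{abstract}

\section{Introduction}

The two dynamics are introduced in Section~\ref{s:model}, and vapours and their barriers in
Section~\ref{s:not}. The results are stated in Section~\ref{s:main}. Section~\ref{s:disc}
compares them with earlier work and says what remains open.

\subsection{Mixtures subject to Brownian and Kawasaki dynamics}\label{s:model}

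Let $d\ge2$ and let $\X$ be either $\R^d$ or $\Z^d$. A particle is a pair $(x,i)$ consisting
of a position $x\in\X$ and a type $i\in\{1,\dots,q\}$. A configuration is a finite collection
of particles. On $\Z^d$ no two particles may share a site. We write $|\xi|$ for the number of
particles in $\xi$, $\xi+\zeta$ for a union, and $\xi^x$ for the translate of $\xi$ by $x$.
The energy is
\begin{equation}
H(\xi)=\sum_{\{(x,i),(y,j)\}\subset\xi}v_{ij}(x-y)+\sum_{(x,i)\in\xi}\Delta_i .
\end{equation}
Here $\Delta_i>0$ is the \emph{activation energy} of type $i$. The \emph{pair potentials}
$v_{ij}(x)=v_{ji}(-x)$ are real-valued and vanish for $|x|>r_0$, where $r_0\ge1$. On $\R^d$
they are assumed to be $C^2$.

The particles move on a torus $\Lambda_\beta$ with equal sides, whose volume satisfies
\begin{equation}
|\Lambda_\beta|=e^{\beta\Theta+o(\beta)},\qquad\beta\to\infty,
\end{equation}
for some $\Theta>0$. The process $(\eta_t)_{t\ge0}$ is one of the following.
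\begin{itemize}
\item \emph{Brownian dynamics} ($\X=\R^d$). The positions solve
$dX_k=-\beta\nabla_kH\,dt+\sqrt2\,dB_k$, with independent Brownian motions $B_k$.
\item \emph{Kawasaki dynamics} ($\X=\Z^d$). Particles hop to empty neighbouring sites, and a
hop from $\xi$ to $\xi'$ has rate $e^{-\beta[H(\xi')-H(\xi)]_+}$.
\end{itemize}
Particles are never created or destroyed. The activation energies therefore act only through
the initial distribution, in which free particles of type $i$ have density about
$e^{-\beta\Delta_i}$.

The \emph{two-type lattice gas} of \cite{HNT1,HNT2,HNT3} is the case $\X=\Z^2$, $q=2$, in
which neighbouring particles of different types form a \emph{bond} of energy $-U<0$ and there
is no other interaction.

\subsection{Notation}\label{s:not}

\begin{definition}\label{d:vapour}
(a) A \emph{path} is a finite sequence of hops (on $\Z^d$) or a continuous motion of the
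particles (on $\R^d$). Its \emph{level} is the maximum of $H$ along it.\\
(b) A set of particles is \emph{$r$-connected} if any two of them are joined by a chain in the
set with steps of length at most $r$. The maximal $r$-connected subsets of a configuration are
its \emph{clusters}.\\
(c) A \emph{vapour} is given by a number $r>r_0$ and a measurable translation-invariant class
$\cC$ of $r$-connected configurations with $\sup_{c\in\cC}|c|<\infty$ and
$\inf_{c\in\cC}H(c)>0$. We write $\cS$ for the set of configurations, in $\X$ or in
$\Lambda_\beta$, all of whose clusters belong to $\cC$.\\
(d) The initial distribution is the restricted Gibbs measure
\begin{equation}
\nu(d\eta)=Z^{-1}1_\cS(\eta)\,e^{-\beta H(\eta)}\lambda(d\eta)
\end{equation}
on $\Lambda_\beta$. Here $\lambda$ is counting measure on the lattice, and
$\lambda=\sum_n\frac1{n!}\sum_{i_1,\dots,i_n}dx_1\cdots dx_n$ in the continuum.\\
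(e) Put $p_\beta(t)=\PP_\nu(\eta_t\in\cS)$ and
\begin{equation}
\gamma_-=\sup\{\alpha:\ p_\beta(e^{\beta\alpha})\to1\},\qquad
\gamma_+=\inf\{\alpha:\ p_\beta(e^{\beta\alpha})\to0\}.
\end{equation}
If $\gamma_-=\gamma_+$, then the common value is the \emph{lifetime exponent} of the vapour.
\end{definition}

By reversibility and the spectral theorem, $p_\beta$ is non-increasing in $t$, so
$\gamma_-\le\gamma_+$.

In the continuum there is a canonical choice of vapour. Say that two non-empty configurations
are \emph{apart} if they lie on opposite sides of a slab of width larger than $r_0$.

\begin{definition}\label{d:agg}
Let $\X=\R^d$.\\
(a) For $E>0$, let $\cA_E$ be the smallest class of non-empty configurations that contains all
single particles of energy $<E$ and is closed under three operations.
\begin{itemize}
\item \emph{Deformation.} If $\xi\in\cA_E$ and a path of level $<E$ joins $\xi$ to $\xi'$,
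then $\xi'\in\cA_E$.
\item \emph{Aggregation.} If $\xi,\zeta\in\cA_E$ are apart and $H(\xi)+H(\zeta)<E$, then
$\xi+\zeta\in\cA_E$.
\item \emph{Fragmentation.} If $\xi,\zeta$ are apart and $\xi+\zeta\in\cA_E$, then
$\xi,\zeta\in\cA_E$.
\end{itemize}
(b) The \emph{aggregation barrier} is
\begin{equation}
\Gamma=\inf\{E:\ \cA_E\text{ contains a configuration with }H\le0\}.
\end{equation}
(c) $\cA_E$ is \emph{dilute} if there is a $\kappa>0$ such that $H(\xi)\ge\kappa|\xi|$ for all
$\xi\in\cA_E$. Its members then have energy $<E$ and at most $N=\lfloor E/\kappa\rfloor$
particles. The \emph{vapour of $\cA_E$} is obtained by fixing any $r\ge4Nr_0+1$ and letting
$\cC$ consist of the $r$-connected members of $\cA_E$.
\end{definition}

Note that $\Gamma<\infty$ if and only if some non-empty configuration has $H\le0$. This is the
\emph{supersaturated} regime.

On the lattice a cluster cannot move without changing its energy, and the cost of moving it
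has to be taken into account.

\begin{definition}\label{d:acc}
Fix a vapour and $\Theta$.\\
(a) The \emph{mobility level} $h(c)$ of a configuration $c$ is the least $h$ such that, for
each coordinate unit vector $b$, a path of level $\le h$ joins $c$ to $c^b$. In the continuum
$h(c)=H(c)$.\\
(b) A configuration $c$ is \emph{abundant} if $c\in\cS$ and $H(c)<\Theta$.\\
(c) Two configurations $g,g'$ are \emph{$E$-linked} if they are joined by a path of level
$\le E$, or if the following holds, possibly after interchanging them. There is an abundant
$c\ne\emptyset$ with
\begin{equation}
\max\{H(g),H(c)\}+h(c)\le E,
\end{equation}
and there are arbitrarily large $y\in\Z^d$ for which a path of level $\le E$ joins $g+c^y$ to
$g'$.\\
(d) $\Gamma_+$ is the infimum of the $E$ for which a finite chain of $E$-links leads from an
abundant configuration to a configuration $g\notin\cS$ with $H(g)<\Theta$.\\
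(e) On $\Z^d$, $\Gamma_-$ is the lowest level of a single hop from a configuration in $\cS$ to
a configuration outside $\cS$.
\end{definition}

\subsection{Main theorems}\label{s:main}

The first two theorems are model-independent.

\begin{theorem}\label{t:brown}
Consider Brownian dynamics with $\Gamma<\infty$, and let
$\Theta>\max\{\Gamma/2,\Delta_1,\dots,\Delta_q\}$.\\
{\rm(a)} If $\cA_\Gamma$ is dilute and $\Theta<\Gamma$, then the vapour of $\cA_\Gamma$ has
lifetime exponent $\Gamma-\Theta$.\\
{\rm(b)} More generally, if $\cA_E$ is dilute and $\Theta<E\le\Gamma$, then the vapour of
$\cA_E$ satisfies
\[
E-\Theta\le\gamma_-\le\gamma_+\le\Gamma-\Theta .
\]
{\rm(c)} Fix the potentials and replace each $\Delta_i$ by $\Delta_i+s$. For all but countably
many $s$ in the supersaturated regime, $\cA_E$ is dilute for every $E<\Gamma$.
\end{theorem}

\begin{theorem}\label{t:kaw}
For Kawasaki dynamics, every vapour satisfies
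$\Gamma_--\Theta\le\gamma_-\le\gamma_+\le\Gamma_+-\Theta$.
\end{theorem}

For the two-type lattice gas put $\eps=4U-\Da-\Db$, and assume that
\begin{equation}\label{e:region}
0<\eps<\Da<U .
\end{equation}
Define
\begin{equation}\label{e:Hk}
\ell^\star=\lceil\Da/\eps\rceil,\qquad \ks=\ell^\star(\ell^\star-1)+1,\qquad
H_k=\Da\big(1+\lceil2\sqrt k\,\rceil\big)-\eps k .
\end{equation}
The barrier for a finite box with an open boundary, computed in \cite[Theorem 1.5]{HNT2} for
$\Db-\Da>2U$, is $\Gamma^\star=H_{\ks}+\Db$. Put
\begin{equation}
\Gamma_\infty=\Gamma^\star-3[U-2\Da]_+,\qquad
\Theta_0=\begin{cases}5\Da-\eps&\text{if }\Da<U/2,\\ \Db&\text{if }\Da\ge U/2.\end{cases}
\end{equation}
A \emph{group} is a maximal $3$-connected set of particles of type 2. Take $r=3$, and let
$\cC$ consist of the $3$-connected configurations of energy $<\Gamma_\infty$ in which every
group has at most $\ks$ particles.

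\begin{theorem}\label{t:two}
Assume \eqref{e:region} and $\Theta_0\le H_{\ks}$ (which holds for all small $\eps$ when $U$
and $\Da$ are fixed). For every $\Theta_0<\Theta<\Gamma_\infty$, this vapour has lifetime
exponent $\Gamma_\infty-\Theta$.
\end{theorem}

The last theorem evaluates $\Gamma$ for a continuum model that crystallises.

\begin{theorem}\label{t:disc}
Let $\X=\R^2$, $q=1$ and $\Delta=3-\eps$ with $0<\eps\le\frac14$. There exist $w,M>0$ such
that the following holds for every radial $C^2$ potential with $v\ge-1$, $v(1)=-1$, $v\le0$ on
$[1,\infty)$, $v=0$ on $[1+w,\infty)$ and $v\ge M$ on $[0,1-w]$. The class $\cA_\Gamma$ is
dilute,
\begin{equation}
\Gamma=\Delta+\max_{k\ge1}\Big(\big\lceil\sqrt{12k-3}\,\big\rceil-\eps k\Big),
\end{equation}
and the vapour of $\cA_\Gamma$ has lifetime exponent $\Gamma-\Theta$ for every
$\Delta<\Theta<\Gamma$.
\end{theorem}

\subsection{Discussion}\label{s:disc}

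\noindent{\bf 1.}
The theorems say that the nucleation rate per unit volume is the exponential of $-\beta$ times
the barrier. The upper bounds concern the state at time $t$, so they say more than that $\cS$
has been left once: the system is outside $\cS$ with high probability at every later time.
Nor is this due to a short-lived fluctuation. For all $n$ and $\delta>0$, the state then
contains, with high probability, a cluster outside $\cC$ that has either more than $n$
particles or energy below $\Theta+\delta$ (see \eqref{e:good}). Since $\nu$ is a mixture over
conserved particle numbers, the results also hold for $\nu$-typical fixed numbers of particles.

\medskip\noindent{\bf 2.}
The programme of describing nucleation under a conservative dynamics goes back to den
Hollander, Olivieri and Scoppola \cite{HOS}. In large closed volumes it has been carried out
for the nearest-neighbour gas on $\Z^2$ with one type of particle. Bovier, den Hollander and
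Spitoni \cite{BHS} found the mean nucleation time, including the prefactor, for a special
initial distribution adapted to potential theory. The series \cite{G1,G2,G3} starts from the
restricted Gibbs measure, as we do. It obtains the exponent $\Gamma-\Theta$ for
$\Delta<\Theta<\Gamma-(2\Delta-U)$, together with the typical trajectories, through a
multi-scale analysis that is specific to that model. A large-volume result for two types is
posed as a challenge in \cite[Section 1.5, item 5]{HNT1}. Theorem~\ref{t:two} answers it on
the exponential scale.

In the continuum, den Hollander and Jansen studied crystallisation in a fixed volume under a
dynamics in which particles are born and die; see \cite{J} and \cite[Chapter 22]{BH}. Funaki
\cite{F} described the low-temperature motion of Brownian crystals that are already formed.
Jansen, K\"onig and Metzger \cite{JKM} analysed equilibrium cluster sizes at low temperature
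and low density. We know of no earlier determination of a nucleation time for interacting
Brownian particles in a large volume.

\medskip\noindent{\bf 3.}
In \cite{HNT1,HNT2,HNT3} the surrounding gas is replaced by a boundary layer in which particles
are created and do not interact. Every particle of type 2 therefore enters bare, at cost
$\Db$. In the real gas it can travel with an escort of six particles of type 1 and keep three
bonds at all times. This costs $\Db+6\Da-3U$, which is cheaper exactly when $\Da<U/2$.
Theorem~\ref{t:two} shows that nothing is cheaper still. The discrepancy can be large: for
$\eps=\Da/4$ and $\Da\downarrow0$ we have $\Gamma_\infty/\Gamma^\star\to\frac14$.

\medskip\noindent{\bf 4.}
The difficult direction is the upper bound on the lifetime. We do not follow trajectories, and
we use no mixing estimate and no hypothesis excluding deep wells. Instead we plant a droplet
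$g$ in the vapour at time $0$ and consider the probability $m(g)$ of being in $\cS$ at time
$t$. A single bound on a Dirichlet form shows that $m(g)$ barely changes when $g$ is deformed,
or absorbs or emits a cluster, below level $\Theta+\beta^{-1}\log t$. On the other hand,
$m(g)$ is small for a supercritical $g$.

The tools are classical. They are the insertion of test particles \cite{W}, path bounds for
Dirichlet forms \cite{HS}, the mass-transport principle \cite{LP}, and the rerouting of
currents around obstacles, familiar from percolation \cite{GKZ}. The lower bound in
Theorem~\ref{t:kaw} is the usual stationary flux estimate, as in \cite[Section 3]{G3}.

\medskip\noindent{\bf 5.}
We obtain neither prefactors nor an exponential limit law, and we do not follow the droplet to
macroscopic size. Theorem~\ref{t:brown} leaves out $\Theta\le\Gamma/2$, where two rare clusters
may have to find each other. We do not claim that $\Gamma_-=\Gamma_+$ can be arranged for every
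lattice gas; clusters that move easily in one direction only are a possible obstruction.

\medskip\noindent{\bf Outline.}
Section~\ref{s:prep} collects four lemmas. Section~\ref{s:key} proves the key proposition on
planted droplets, for both dynamics at once. Theorems~\ref{t:brown}--\ref{t:disc} are then
proved in this order in Sections~\ref{s:brown}--\ref{s:discs}.

\section{Insertions, dilute vapours and Dirichlet forms}\label{s:prep}

Section~\ref{s:defs} fixes notation. Section~\ref{s:static} contains two lemmas on the initial
distribution, and Section~\ref{s:dir} two lemmas that serve to localise the Dirichlet form.

\subsection{Definitions}\label{s:defs}

\noindent{\bf 1.}
Fix a vapour. Choose $N$ and $\kappa>0$ such that $|c|\le N$ and $H(c)\ge\kappa|c|$ for all
$c\in\cC$. Put $V=|\Lambda_\beta|$ and $Q_\ell=[-\ell,\ell]^d\cap\X$. Volumes of subsets of
$\X$ refer to Lebesgue or counting measure. Constants $C$ may depend on everything except
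$\beta$, and $o(1)$ refers to $\beta\to\infty$.

\medskip\noindent{\bf 2.}
Let $\mu=Z^{-1}e^{-\beta H}\lambda$ on all configurations in $\Lambda_\beta$. This
$\sigma$-finite measure is reversible and translation invariant, $\mu(\cS)=1$, and $\nu$ is
its restriction to $\cS$. For $F\ge0$,
\begin{equation}\label{e:mecke}
\int\sum_{\xi\subset\zeta}F(\xi,\zeta-\xi)\,\lambda(d\zeta)
\le\iint F(\xi,\zeta)\,\lambda(d\xi)\,\lambda(d\zeta).
\end{equation}
A configuration $\zeta$ \emph{avoids} a set $W$ if it has no particle within distance $r$ of
$W$. If moreover $\xi$ lies in $W$, then $H(\zeta+\xi)=H(\zeta)+H(\xi)$, and $\zeta+\xi\in\cS$
if and only if $\zeta,\xi\in\cS$. Let $I_W$ be the set of all such unions, and $\lambda_W$ the
restriction of $\lambda$ to configurations in $W$. Then
\begin{equation}\label{e:fact}
\int_{I_W}F\,d\mu=\int_{\zeta\text{ avoids }W}\int F(\zeta+\xi)\,e^{-\beta H(\xi)}
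\lambda_W(d\xi)\,\mu(d\zeta).
\end{equation}

\medskip\noindent{\bf 3.}
Let $0<\rho<\frac12$. In the continuum, the \emph{perturbation} $\tilde g$ of a configuration
$g$ is obtained by displacing its particles by independent vectors that are uniform in the
ball of radius $\rho$. On the lattice, $\tilde g=g$. Given $\delta>0$, for all small $\rho$ we
have $|H(\tilde g)-H(g)|\le\delta$, and hence
\begin{equation}\label{e:dens}
\PP(\tilde g\in d\xi)\le Ce^{\beta(H(g)+\delta)}\,e^{-\beta H(\xi)}\lambda(d\xi).
\end{equation}
We always choose $\delta$ first, then $\rho$, and then let $\beta\to\infty$. A cube
\emph{covers} a configuration or a path if it contains it with a margin of at least $1$.

The vapour is \emph{regular} if for each $g$ with $H(g)<\Theta$ and all small $\rho$ we have
$\tilde g\in\cS$ if and only if $g\in\cS$. On the lattice this is automatic. We assume
regularity in Lemma~\ref{l:abund} and in Section~\ref{s:key}.

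The symbol $\E$ denotes expectation over $\eta\sim\nu$ and over independent perturbations. A
function of a union is taken to be $0$ when two lattice particles overlap.

\medskip\noindent{\bf 4.}
For a function $f$ and $B\subset\Lambda_\beta$, put
\[
D_f(\zeta,B)=\sum_{k:\,x_k\in B}|\nabla_kf(\zeta)|^2
\quad\text{or}\quad
D_f(\zeta,B)=\tfrac12\sum_{\zeta'}e^{-\beta[H(\zeta')-H(\zeta)]_+}\big(f(\zeta')-f(\zeta)\big)^2
\]
for Brownian and Kawasaki dynamics, respectively. The second sum runs over the hops that start
in $B$. The Dirichlet form is $\cE(f)=\int D_f(\zeta,\Lambda_\beta)\,\mu(d\zeta)$.

\subsection{Two lemmas on the vapour}\label{s:static}

\begin{lemma}\label{l:dilute}
{\rm(a)} For fixed $j$ and $K$, the $\nu$-probability of at least $j$ particles in a given cube
of side $K$ is at most $Ce^{-\beta\kappa j}$. In particular, $\eta$ avoids a given set of
bounded diameter with probability $1-o(1)$.\\
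{\rm(b)} Let $E>\Theta$ and $\kappa'>0$, and let $\cB$ be a class of $r$-connected
configurations satisfying $H(\xi)\ge\max\{E,\kappa'|\xi|\}$. The set of configurations outside
$\cS$ whose clusters all lie in $\cC\cup\cB$ has $\mu$-measure at most $CVe^{-\beta E}$.
\end{lemma}

\begin{proof}
(a) Choose $j$ particles in the cube, and let $\xi$ be the union of the clusters containing
them. Then $j\le|\xi|\le jN$, the configuration $\xi$ lies within distance $Nr$ of the cube,
$H(\xi)\ge\kappa j$, and $\eta-\xi\in\cS$. Apply \eqref{e:mecke}.

(b) By counting spanning trees, the $r$-connected configurations with $n$ particles have
$\lambda$-measure at most $VC^n$. Hence, for large $\beta$,
\[
z:=\int_\cB e^{-\beta H}d\lambda\le V\sum_nC^ne^{-\beta\max\{E,\kappa'n\}}
\le CVe^{-\beta E}=o(1).
\]
By \eqref{e:mecke}, the measure in question is at most $\sum_{j\ge1}z^j/j!\le Cz$.
\end{proof}

For $0<\theta<\Theta$ put
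\begin{equation}\label{e:Y}
\ell=e^{\beta\theta/d},\qquad Y=[-\ell,\ell]^d\cap\Z^d .
\end{equation}
The next lemma says that one extra copy of an abundant configuration goes unnoticed.

\begin{lemma}\label{l:abund}
Let $c\in\cS$ be non-empty with $H(c)<\theta<\Theta$. For small $\rho$, uniformly in
$0\le F\le1$,
\[
\frac1{|Y|}\sum_{y\in Y}\E F(\eta+\tilde c^{\,y})=\E F(\eta)+o(1).
\]
\end{lemma}

\begin{proof}
Take $\delta<\theta-H(c)$ and a cube $W$ covering $c$. Let $w$ be the density of the law of
$\tilde c$ with respect to $e^{-\beta H}\lambda$. By \eqref{e:dens},
$w\le Ce^{\beta(H(c)+\delta)}=o(|Y|)$. If $\zeta\in I_{W+y}$ and $\xi$ is the part of $\zeta$
in $W+y$, put $J_y(\zeta)=w(\xi^{-y})$. Otherwise put $J_y(\zeta)=0$. Since $\tilde c\in\cS$,
\eqref{e:fact} gives
\begin{equation}\label{e:J}
\E[F(\eta)J_y(\eta)]=\E[F(\eta+\tilde c^{\,y});\ \eta\text{ avoids }W+y]
\end{equation}
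for all $F\ge0$. In particular, $1-o(1)\le\E J_y\le1$.

If $\dist(W+y,W+y')>r$, then \eqref{e:J} with $F=J_{y'}$ gives $\E[J_yJ_{y'}]\le1$. For each
$y$ there are only boundedly many other $y'$, and for these $\E[J_yJ_{y'}]\le\sup w$. So
$|Y|^{-1}\sum_yJ_y$ has mean $1-o(1)$ and second moment at most $1+o(1)$, and it converges to
$1$ in $L^2(\nu)$. Now average \eqref{e:J} over $y$.
\end{proof}

\subsection{Two lemmas on the Dirichlet form}\label{s:dir}

\begin{lemma}\label{l:path}
Suppose that a path of level $\le E$, covered by a cube $W$, joins $g$ to $g'$. Couple
$\tilde g$ and $\tilde g'$ by giving each particle the same displacement at both ends. For
$\delta>0$ and small $\rho$, every $\zeta$ avoiding $W$ and every function $f$ ($C^1$ in the
continuum) satisfy
\[
\E\big(f(\zeta+\tilde g')-f(\zeta+\tilde g)\big)^2
\le Ce^{\beta(E+\delta)}\int D_f(\zeta+\xi,W)\,e^{-\beta H(\xi)}\lambda_W(d\xi).
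\]
\end{lemma}

\begin{proof}
On the lattice, telescope along the path and use Cauchy--Schwarz. For each hop $\xi\to\xi'$ of
the path, the product of $e^{-\beta H(\xi)}$ and the rate is
$e^{-\beta\max\{H(\xi),H(\xi')\}}\ge e^{-\beta E}$.

In the continuum, approximate the path by a piecewise linear one $(g_s)_{0\le s\le1}$ with the
same endpoints, so that $H(\tilde g_s)\le E+\delta$ for all $s$ when $\rho$ is small. The
square on the left is at most $C\int_0^1D_f(\zeta+\tilde g_s,W)\,ds$. The law of $\tilde g_s$
is at most $Ce^{\beta(E+\delta)}e^{-\beta H}\lambda_W$, uniformly in $s$.
\end{proof}

\begin{lemma}\label{l:mt}
Let $A(\zeta,\cdot)$ be measures on $\Lambda_\beta$ with $A(\zeta^x,B+x)=A(\zeta,B)$. Let $Q$
be a cube centred at $0$, and let $G$ be a set of configurations such that
$|\{x\in z+Q:\zeta^{-x}\in G\}|\le M$ for all $\zeta$ and $z$. Then
\[
\int_GA(\zeta,Q)\,\mu(d\zeta)\le\frac MV\int A(\zeta,\Lambda_\beta)\,\mu(d\zeta).
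\]
For any $G$ we may take $M=|Q|$.
\end{lemma}

\begin{proof}
By translation invariance, the left side equals
$\int1_G(\zeta^{-x})A(\zeta,x+Q)\,\mu(d\zeta)$ for every $x$. Average over
$x\in\Lambda_\beta$ and use Fubini's theorem.
\end{proof}

\section{The key proposition: survival with a planted droplet}\label{s:key}

In Section~\ref{s:keysub} we state the proposition and prove it subject to a lemma on moving a
cluster through the vapour. That lemma is proved in Section~\ref{s:transport}.

\subsection{Proof of the proposition subject to Lemma~\ref{l:transport}}\label{s:keysub}

Fix $\alpha$, and put $t=e^{\beta\alpha}$ and $E^*=\alpha+\Theta$, so that
$Vt=e^{\beta E^*+o(\beta)}$. Let
\[
f(\zeta)=\PP_\zeta(\eta_t\in\cS),\qquad m(g)=\E f(\eta+\tilde g).
\]
The function $f$ is translation invariant, and in the continuum it is $C^1$ by parabolic
regularity. Since the semigroup is symmetric and $1_\cS$ has norm $1$ in $L^2(\mu)$,
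\begin{equation}\label{e:f}
0\le f\le1,\qquad\int f\,d\mu=1,\qquad\cE(f)\le\sup_{u\ge0}ue^{-2ut}\le\frac1t .
\end{equation}
Note that $m(\emptyset)=p_\beta(t)$ and $m(g^y)=m(g)$.

By symmetry, $f$ is also the $\mu$-density of the law of $\eta_t$ under $\PP_\nu$. Let $\cB$
be the class of $r$-connected configurations with at most $n$ particles and energy at least
$\Theta+\delta$. Then Lemma~\ref{l:dilute}(b) gives
\begin{equation}\label{e:good}
\PP_\nu(\text{all clusters of $\eta_t$ lie in }\cC\cup\cB)\le p_\beta(t)+o(1),
\end{equation}
as claimed in Section~\ref{s:disc}, item 1.

Suppose now that $p_\beta(t)$ does \emph{not} tend to $0$, and restrict $\beta$ to a sequence
along which $p_\beta(t)\to p>0$. Let $\cG$ be the set of configurations $g$ such that
$m(g)\to p$ for all sufficiently small $\rho$.

\begin{proposition}\label{p:key}
The set $\cG$ has the following properties.
\begin{itemize}
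\item[{\rm(i)}] Every abundant configuration belongs to $\cG$.
\item[{\rm(ii)}] If a path of level $<E^*$ joins $g$ to $g'$, then $g\in\cG$ if and only if
$g'\in\cG$.
\item[{\rm(iii)}] Let $c\neq\emptyset$ be abundant, with $\max\{H(g),H(c)\}+h(c)<E^*$. For all
large $y\in\Z^d$, $g\in\cG$ if and only if $g+c^y\in\cG$.
\item[{\rm(iv)}] Let $c\notin\cS$ and $H(c)<\Theta$. Then $c\notin\cG$. If moreover
$H(g)+h(c)<\min\{E^*,2\Theta\}$, then $g+c^y\notin\cG$ for all large $y\in\Z^d$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{l:transport}
Let $g$ and $c\ne\emptyset$ be configurations, let $0<\theta<\Theta$, and put
$\bar m=|Y|^{-1}\sum_{y\in Y}m(g+c^y)$ with $Y$ as in \eqref{e:Y}. Let $y_0\in\Z^d$ be fixed
and large enough, depending on $g$ and $c$. Then, for $\delta>0$ and small $\rho$,
\begin{equation}\label{e:tra}
|m(g+c^{y_0})-\bar m|^2\le o(1)+e^{\beta(\max\{H(g),\theta\}+h(c)-E^*+5\delta)}.
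\end{equation}
If $c\notin\cS$, $H(c)<\Theta$ and $\theta\le H(g)$, then also
\begin{equation}\label{e:tar}
\bar m\le o(1)+e^{\beta(H(g)+H(c)-\theta-\Theta+5\delta)}.
\end{equation}
\end{lemma}

Besides $D_f$ we use a second family of measures. If $\zeta\notin\cS$, let $A_f(\zeta,\cdot)$
spread the mass $f(\zeta)$ evenly over the positions of the particles whose cluster is not in
$\cC$. If $\zeta\in\cS$, put $A_f(\zeta,\cdot)=0$. By \eqref{e:f},
\begin{equation}\label{e:A}
\int A_f(\zeta,\Lambda_\beta)\,\mu(d\zeta)\le1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:key}]
(i) Apply Lemma~\ref{l:abund} with $F=f$, and use $m(c^y)=m(c)$.

(ii) Let $E<E^*$ be the level of the path and $W$ a centred cube covering it. By
Lemma~\ref{l:path}, \eqref{e:fact}, Lemma~\ref{l:mt} and \eqref{e:f},
\[
\E\big[(f(\eta+\tilde g')-f(\eta+\tilde g))^2;\ \eta\text{ avoids }W\big]
\le Ce^{\beta(E+\delta)}\int D_f(\zeta,W)\,\mu(d\zeta)\le\frac{Ce^{\beta(E+\delta)}}{Vt}.
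\]
This tends to $0$ for small $\delta$. Hence $m(g')-m(g)\to0$ by Lemma~\ref{l:dilute}(a).

(iii) Choose $\theta\in(H(c),\Theta)$ with $\max\{H(g),\theta\}+h(c)<E^*$. By \eqref{e:tra},
$m(g+c^y)-\bar m\to0$. By Lemma~\ref{l:abund}, applied to
$F(\zeta)=\E f(\zeta+\tilde g)$, also $\bar m-m(g)\to0$.

(iv) Let $W$ be a centred cube covering $c$. By regularity, $\tilde c\notin\cS$. So if $\eta$
avoids $W$, then $f(\eta+\tilde c)=A_f(\eta+\tilde c,W)$. By \eqref{e:dens}, \eqref{e:fact},
Lemma~\ref{l:mt} and \eqref{e:A},
\[
m(c)\le o(1)+Ce^{\beta(H(c)+\delta)}/V=o(1).
\]
Since $p>0$, this gives $c\notin\cG$.

For the second claim, note that $g+c^y\notin\cS$ for large $y$. If $H(g)+H(c)<\Theta$, then
the first claim applies to $g+c^y$. Otherwise choose $\theta$ with
\[
0\le H(g)+H(c)-\Theta<\theta<\min\{H(g),\Theta\}.
\]
This is possible because $H(c)<\Theta$ and $H(g)+H(c)\le H(g)+h(c)<2\Theta$. For small
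$\delta$ the right sides of \eqref{e:tra} and \eqref{e:tar} both tend to $0$, and so
$m(g+c^y)\to0$.
\end{proof}

\begin{corollary}\label{c:upper}
For either dynamics, every regular vapour satisfies $\gamma_+\le\Gamma_+-\Theta$.
\end{corollary}

\begin{proof}
Let $\alpha>\Gamma_+-\Theta$, and suppose that $p_\beta(e^{\beta\alpha})\not\to0$. Take a chain
as in Definition~\ref{d:acc}(d) with $E<E^*$. By (i)--(iii) all its members are in $\cG$. By
(iv) the last one is not, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{l:transport}}\label{s:transport}

For each coordinate unit vector $b$ fix a path of level $h(c)$ from $c$ to $c^b$. In the
continuum take the rigid translation. Let $W$ be a centred cube that covers $g$ and all these
paths. Call $y\in\Z^d$ \emph{free} if $\eta$ avoids $W+y$ and $\dist(W+y,W)>r$. An edge of
$\Z^d$ is free if both its endpoints are. Put
\[
\varphi(y)=f(\eta+\tilde g+\tilde c^{\,y}).
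\]

\medskip\noindent{\bf Step 1: other copies of $g$.}
Say that $\zeta$ has a \emph{copy at $x$} if the particles of $\zeta$ within distance $r$ of
$W+x$ form a possible value of $\tilde g^{\,x}$. Let $n(\zeta)$ be the volume of the set of
$x\in Q_{6\ell}$ at which $\zeta$ has a copy. By \eqref{e:fact},
$\E n(\eta)\le C\ell^de^{-\beta(H(g)-\delta)}$. Hence, with probability $1-o(1)$,
\begin{equation}\label{e:M}
n(\eta)\le M:=e^{\beta([\theta-H(g)]_++2\delta)}.
\end{equation}
Suppose that $\eta$ satisfies \eqref{e:M} and avoids $W$, that $y$ is free, and that $\xi$ lies
in $W+y$. Adding $\tilde g$ and $\xi$ affects only the copies at bounded distance from $0$ or
$y$. Therefore, for a suitable constant $C_1$,
\begin{equation}\label{e:G}
\eta+\tilde g+\xi\in G:=\{\zeta:\ \zeta\text{ has a copy at }0,\ n(\zeta)\le M+C_1\}.
\end{equation}
Lemma~\ref{l:mt} applies to $G$ and $Q=Q_{3\ell}$ with the constant $M+C_1$. Indeed, if
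$\zeta^{-x}\in G$ for one $x\in z+Q_{3\ell}$, then all other such points are counted in
$n(\zeta^{-x})$. Consequently, for $A=D_f$ and for $A=A_f$,
\begin{equation}\label{e:sum}
\sum_{y\in Q_{2\ell}\cap\Z^d}\int_GA(\zeta,W+y)\,\mu(d\zeta)
\le\frac{CM}V\int A(\zeta,\Lambda_\beta)\,\mu(d\zeta).
\end{equation}

\medskip\noindent{\bf Step 2: obstacles.}
The non-free sites in $Q_{2\ell}$ lie in lattice cubes of a fixed side $w$, one around the
origin and one around each particle of $\eta$ in $Q_{3\ell}$. Take $y_0$ outside the first
cube. Merge the other cubes as follows: as long as two boxes are at $\ell^\infty$-distance at
most $2$, replace them by the smallest box containing both. A box made from $j$ cubes has
sides at most $j(w+2)$.

Put $j_0=\lceil\Theta/\kappa\rceil$ and $K=2j_0(w+2)+2$. By Lemma~\ref{l:dilute}(a) and a union
bound, with probability $1-o(1)$ no cube of side $K$ in $\Lambda_\beta$ contains more than
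$j_0$ particles. In that case no box is made from more than $j_0$ cubes, because the first such
box would be made from at most $2j_0$ of them. With probability $1-o(1)$, moreover, $\eta$ has
no particle in a fixed cube around the origin, which we choose so large that the merged boxes
stay away from $y_0$ and from the first cube.

Let $\cR$ be the intersection of these two events and \eqref{e:M}. Then $\PP(\cR)=1-o(1)$. On
$\cR$, the non-free sites in $Q_{2\ell}$ are covered by boxes of bounded size, at mutual
$\ell^\infty$-distance at least $3$, none of which contains $y_0$.

\medskip\noindent{\bf Step 3: going around the obstacles.}
Work on $\cR$. The \emph{shell} of a box is the set of sites at $\ell^\infty$-distance $1$ from
it. It meets no box, and it is connected because $d\ge2$. Let $\pi$ map each box to one site of
its shell, and fix all other sites. Put $\psi=\varphi\circ\pi$.

The images under $\pi$ of two neighbouring sites of $Y$ can be joined by a boundedly long path
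of free edges, with each edge used boundedly often. Hence
\[
\sum_{\text{edges of }Y}(\nabla\psi)^2\le C\Sigma,\qquad
\Sigma:=\sum_{\text{free edges in }Q_{2\ell}}(\nabla\varphi)^2 .
\]
Take $O(\log\ell)$ nested lattice cubes, growing from $\{y_0\}$ to $Y$, whose sides at most
double at each step. By the discrete Poincar\'e inequality, the averages of $\psi$ over two
consecutive cubes of side about $s$ differ by at most
$Cs^{1-d/2}\Sigma^{1/2}\le C\Sigma^{1/2}$. Since $\psi(y_0)=\varphi(y_0)$, we get
\[
\Big|\varphi(y_0)-\frac1{|Y|}\sum_{y\in Y}\psi(y)\Big|^2\le C\beta^2\Sigma .
\]
Every site with $\psi(y)\ne\varphi(y)$ is within bounded distance of the origin or of a
particle of $\eta$. By Lemma~\ref{l:dilute}(a), the expected fraction of such sites in $Y$ is
$o(1)$. Taking expectations, we find
\begin{equation}\label{e:Sigma}
|m(g+c^{y_0})-\bar m|^2\le o(1)+C\beta^2\,\E[\Sigma;\cR].
\end{equation}

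\medskip\noindent{\bf Step 4: conclusion.}
For a free edge $\{y,y+b\}$, apply Lemma~\ref{l:path} to the path from $c^y$ to $c^{y+b}$, with
$\zeta=\eta+\tilde g$. Then use \eqref{e:dens} for $\tilde g$, \eqref{e:fact} for both $W$ and
$W+y$, and \eqref{e:G}. This gives
\[
\E\big[(\varphi(y+b)-\varphi(y))^2;\ \cR,\ y\text{ free}\big]
\le Ce^{\beta(H(g)+h(c)+2\delta)}\int_GD_f(\zeta,W+y)\,\mu(d\zeta).
\]
By \eqref{e:sum} and \eqref{e:f},
\[
\E[\Sigma;\cR]\le Ce^{\beta(H(g)+h(c)+2\delta)}\frac M{Vt}
=\frac{Ce^{\beta(\max\{H(g),\theta\}+h(c)+4\delta)}}{Vt}.
\]
Together with \eqref{e:Sigma} this proves \eqref{e:tra}.

Now let $c\notin\cS$ and $H(c)<\Theta$. On $\cR$ and for free $y$, the configuration
$\zeta=\eta+\tilde g+\tilde c^{\,y}$ has at most $|g|+|c|$ particles in clusters outside $\cC$,
and at least one of them lies in $W+y$. So $\varphi(y)\le CA_f(\zeta,W+y)$. In the same way as
above,
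\[
\E[\varphi(y);\ \cR,\ y\text{ free}]
\le Ce^{\beta(H(g)+H(c)+2\delta)}\int_GA_f(\zeta,W+y)\,\mu(d\zeta).
\]
Average over $y\in Y$ and use \eqref{e:sum} and \eqref{e:A}. When $\theta\le H(g)$ we have
$M=e^{2\beta\delta}$, and \eqref{e:tar} follows. \qed

\section{Proof of Theorem~\ref{t:brown}: Brownian dynamics}\label{s:brown}

Section~\ref{s:sep} shows that distant parts of a configuration cannot be entangled. The lower
bound in (b) is proved in Section~\ref{s:blow}, and the upper bound in Section~\ref{s:bup}.
Part (a) is the case $E=\Gamma$ of (b). Part (c) is proved in Section~\ref{s:gen}. In
Sections~\ref{s:sep}--\ref{s:bup}, $\cA_E$ is dilute, $\Theta<E$, and $\kappa,N,r$ are as in
Definition~\ref{d:agg}(c).

\subsection{Separating distant parts}\label{s:sep}

\begin{lemma}\label{l:sep}
Let $\xi,\zeta$ be non-empty with $\dist(\xi,\zeta)>r-1$. Then $\xi+\zeta\in\cA_E$ if and only
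if $\xi,\zeta\in\cA_E$ and $H(\xi)+H(\zeta)<E$.
\end{lemma}

\begin{proof}
In either direction we may assume that $|\xi|,|\zeta|\le N$. It suffices to find a path of
constant energy from $\xi+\zeta$ to $\xi+\zeta^y$, for some $y$ so large that $\xi$ and
$\zeta^y$ are apart.

Put a closed ball of radius $r_0$ around each particle of $\xi$. As long as two balls
intersect, replace them by a ball that contains both and whose radius is at most the sum of
their radii. This ends with disjoint balls of radius at most $Nr_0$. Do the same for $\zeta$.
Since $\dist(\xi,\zeta)>4Nr_0$, all the balls are disjoint. The energy does not change when the
balls are translated together with their contents, as long as they remain disjoint.

First dilate the set of all centres by a large factor. Next translate the balls of $\zeta$
together, in a direction that is not parallel to any difference of two centres. Such a
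direction exists because $d\ge2$, and no collision occurs if the factor is large. Once the two
families are far from each other, undo the dilation within each family.
\end{proof}

All members of $\cA_E$ have positive energy. So by induction on the number of clusters, a
non-empty $\xi$ belongs to $\cA_E$ if and only if $\xi\in\cS$ and $H(\xi)<E$. Since $\cA_E$ is
a union of connected components of the open set $\{H<E\}$, the vapour is regular.

\subsection{Lower bound on the lifetime}\label{s:blow}

\begin{proposition}\label{p:low}
For every $\Theta<E$, the vapour of $\cA_E$ satisfies $\gamma_-\ge E-\Theta$.
\end{proposition}

\begin{proof}
Fix $0<\delta<E-\Theta$. Let $\dist(\zeta,\cS)$ be the infimum of the numbers $s$ such that
$\zeta$ can be turned into a configuration in $\cS$ by moving each particle by at most $s$. Put
\[
u=\big[1-\dist(\cdot,\cS)/\rho\big]_+,\qquad\cL=\{u>0\}\setminus\cS .
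\]
We claim that, for small $\rho$, every cluster $\xi'$ of a configuration $\zeta'\in\cL$ either
belongs to $\cC$ or satisfies
\begin{equation}\label{e:bad}
H(\xi')\ge\max\{E-\delta,\tfrac12\kappa|\xi'|\}.
\end{equation}

Let $\zeta\in\cS$ be obtained from $\zeta'$ by displacements smaller than $\rho$, and let
$\xi\subset\zeta$ correspond to $\xi'$. Then $\dist(\xi,\zeta-\xi)>r-1$. By Lemma~\ref{l:sep},
the non-empty intersections of $\xi$ with the clusters of $\zeta$ belong to $\cA_E$. These
pieces are at mutual distance $>r$. Hence $H(\xi)\ge\kappa|\xi|$, and by Lemma~\ref{l:sep}
again, $\xi\in\cA_E$ if $H(\xi)<E$.

Along the straight path from $\xi$ to $\xi'$, a particle interacts only with particles from its
own cluster in $\zeta$, so with at most $N$ others. The energy therefore varies by at most
$\omega|\xi|$, where $\omega\to0$ as $\rho\to0$. Take $\rho$ so small that
$\omega\le\kappa/2$ and $2\omega E/\kappa<\delta$. Then $H(\xi')\ge\frac12\kappa|\xi'|$. If
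also $H(\xi')<E-\delta$, then $|\xi'|\le2E/\kappa$, and the straight path has level $<E$. In
that case $\xi\in\cA_E$, and so $\xi'\in\cA_E$. This proves the claim.

By Lemma~\ref{l:dilute}(b), $\mu(\cL)\le CVe^{-\beta(E-\delta)}=o(1)$. The function $u$ is
$\rho^{-1}$-Lipschitz in the Euclidean metric, and its gradient vanishes almost everywhere
outside $\cL$. Hence $\cE(u)\le\rho^{-2}\mu(\cL)$, and $\|u-1_\cS\|^2\le\mu(\cL)$ in
$L^2(\mu)$. Writing $P_t$ for the semigroup, we obtain from the spectral theorem that
\[
p_\beta(t)=\langle u,P_tu\rangle+o(1)\ge\|u\|^2-t\cE(u)-o(1)
\ge1-CtVe^{-\beta(E-\delta)}-o(1).
\]
Thus $\gamma_-\ge E-\delta-\Theta$. Let $\delta\downarrow0$.
\end{proof}

\subsection{Upper bound on the lifetime}\label{s:bup}

Let $\alpha>\Gamma-\Theta$, and suppose that $p_\beta(e^{\beta\alpha})\not\to0$. Let $\cG$ be
as in Proposition~\ref{p:key}, and choose $E'$ with
\[
\Gamma<E'<\min\{E^*,2\Theta\}.
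\]
Put $\cG'=\{g\in\cG:\ g\ne\emptyset,\ H(g)<E'\}$. We show that $\cA_{E'}\subset\cG'$ by
checking the operations in Definition~\ref{d:agg}(a).

Single particles are abundant, because $\Delta_i<\Theta<E$. They belong to $\cG'$ by (i).
Closure under deformation is (ii).

Next let $\xi,\zeta$ be apart with $H(\xi)+H(\zeta)<E'$, and label them so that
$H(\zeta)\le H(\xi)$. Then
\[
H(\zeta)<\Theta,\qquad
\max\{H(\xi),H(\zeta)\}+h(\zeta)=H(\xi)+H(\zeta)<\min\{E^*,2\Theta\}.
\]
Translating $\zeta$ away from the separating slab gives a path of constant energy from
$\xi+\zeta$ to $\xi+\zeta^y$, for arbitrarily large $y\in\Z^d$. By (ii), $\xi+\zeta\in\cG$ if
and only if $\xi+\zeta^y\in\cG$.

\medskip\noindent\emph{Aggregation.}
Let $\xi,\zeta\in\cG'$. By the first part of (iv), $\zeta\in\cS$, so $\zeta$ is abundant. By
(iii), $\xi+\zeta\in\cG'$.

\medskip\noindent\emph{Fragmentation.}
Let $\xi+\zeta\in\cG'$. By the second part of (iv), $\zeta\in\cS$. So $\zeta$ is abundant and
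has positive energy. Then $\zeta\in\cG'$ by (i), and $\xi\in\cG'$ by (iii).

\medskip
Since $E'>\Gamma$, the class $\cA_{E'}$, and hence $\cG$, contains a non-empty configuration
with $H\le0$. Such a configuration is not in $\cS$, which contradicts (iv). Therefore
$\gamma_+\le\Gamma-\Theta$.

\subsection{Generic activation energies}\label{s:gen}

Write $\cA_E(s)$ and $\Gamma(s)$ for the objects defined with activation energies
$\Delta_i+s$. Lowering the energy preserves every application of the three operations. Hence
$\cA_E(s)\subset\cA_E(s-\sigma)$ for $\sigma>0$, and $\Gamma(s)$ is non-decreasing in $s$. So
$\Gamma(\cdot)$ is left-continuous outside a countable set.

At a point $s$ of left-continuity, and for $E<\Gamma(s)$, choose $\sigma>0$ with
$\Gamma(s-\sigma)>E$. Every $\xi\in\cA_E(s)$ then has positive energy at parameter $s-\sigma$.
Its energy at parameter $s$ therefore exceeds $\sigma|\xi|$, so $\cA_E(s)$ is dilute. \qed

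\section{Proof of Theorem~\ref{t:kaw}: Kawasaki dynamics}\label{s:kaw}

The upper bound is Corollary~\ref{c:upper}. For the lower bound, consider a hop from $x$ to
$x'$ that takes some $\zeta\in\cS$ out of $\cS$. Let $\xi$ be the union of the clusters of
$\zeta$ that come within distance $r$ of $x$ or $x'$. The other clusters are unaffected by the
hop. So the same hop takes $\xi\in\cS$ to some $\xi'\notin\cS$, and the product of $\mu(\zeta)$
and the rate equals
\[
\nu(\zeta-\xi)\,e^{-\beta\max\{H(\xi),H(\xi')\}}\le\nu(\zeta-\xi)\,e^{-\beta\Gamma_-}.
\]
Given $x$ and $x'$, there are boundedly many possibilities for $\xi$. The total flux from $\cS$
to its complement under $\mu$ is therefore at most $CVe^{-\beta\Gamma_-}$. Since $\nu\le\mu$
and $\mu$ is stationary,
\[
\PP_\nu(\eta_s\notin\cS\text{ for some }s\le t)\le CtVe^{-\beta\Gamma_-}.
\]
Hence $\gamma_-\ge\Gamma_--\Theta$. \qed

\medskip
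In particular, the first exit time from $\cS$ obeys the same two bounds.

\section{Proof of Theorem~\ref{t:two}: identification of $\Gamma_\infty$}\label{s:two}

Section~\ref{s:min} collects facts about minimal energies. Section~\ref{s:gate} shows that
$\Gamma_-\ge\Gamma_\infty$, and Section~\ref{s:ref} that $\Gamma_+\le\Gamma_\infty$. The claim
then follows from Theorem~\ref{t:kaw}. We abbreviate
\begin{equation}\label{e:hstar}
h^\star=\Db+\min_{0\le j\le3}j(2\Da-U)=\Db-3[U-2\Da]_+,
\end{equation}
so that $\Gamma_\infty=H_{\ks}+h^\star$. Note that $H_1=3\Da-\eps=\Db+4\Da-4U>0$.

\subsection{Minimal energies}\label{s:min}

After a rotation by $45^\circ$, one sublattice of $\Z^2$ becomes the set of cells of a square
grid, and the four neighbours of a cell become its corners. The \emph{standard droplet} $g_k$
of \cite{HNT2} has $k$ particles of type 2 on a quasi-square of cells with a partial bar along
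a longest side, and particles of type 1 on all their corners. We choose these droplets nested,
filling each bar from one end. Part (a) below is contained in \cite[Sections 3--4]{HNT2} when
$\Db-\Da>2U$.

\begin{lemma}\label{l:min}
Put $G(k)=H_k-H_1$.\\
{\rm(a)} A configuration with $k\ge1$ particles of type 2 has energy at least $H_k$, and
$H(g_k)=H_k$.\\
{\rm(b)} For all $k$, $H_k\le H_{\ks}$ and $H_{k+1}-H_k\le H_1$. For $k\le\ks$,
$G(k)\ge0$.\\
{\rm(c)} If $1\le k,k'\le\ks$, then $G(k)+G(k')\ge G(\min\{k+k'-1,\ks\})$.
\end{lemma}

\begin{proof}
Put $s(k)=\lceil2\sqrt k\,\rceil$. This is the minimum of $u+v$ over positive integers with
$uv\ge k$.

(a) Let $X$ be the set of sites of type 2, and $X'$ the set of all their neighbours. A particle
of type 1 with $j$ bonds contributes $\Da-jU$ to the energy, which is negative exactly when
$j\ge1$. Hence the energy is at least $k\Db+\Da|X'|-4Uk$.

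Suppose first that $X$ lies in one sublattice, where it occupies $u$ rows and $v$ columns of
cells. The set of corners is obtained by taking the union of $X$ with a unit shift along the
rows, and then the union of the result with a unit shift along the columns. The first step adds
at least $u$ points and the second at least $v+1$. So $|X'|\ge k+s(k)+1$. Since $s$ is
subadditive, the same bound holds when $X$ meets both sublattices. This gives the lower bound
$H_k$, and $g_k$ gives equality throughout.

(b) We have $H_{k+1}-H_k\le\Da-\eps\le H_1$. The largest $k$ with $s(k)=s$ is
$k_s=\lfloor s^2/4\rfloor$. Put $\phi(s)=G(k_s)$ for $s\ge2$. Then $\phi(2)=0$ and
$G(k)\ge\phi(s(k))$. For $k\ge2$ we also have $G(k)\le\phi(s(k)-1)+\Da-\eps$. The increments
\[
\delta_s=\phi(s+1)-\phi(s)=\Da-\eps\lceil s/2\rceil
\]
are non-increasing in $s$, and are positive exactly when $s\le2\ell^\star-2$. Moreover,
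$\ks=k_{2\ell^\star-1}+1$, so that $G(\ks)=\phi(2\ell^\star-1)+\Da-\eps$. The remaining claims
follow.

(c) Put $s=s(k)$ and $s'=s(k')$. From $(u+u'-1)(v+v'-1)\ge uv+u'v'-1$ we get
$s(k+k'-1)\le s+s'-2$. This settles the case $k+k'-1\le\ks$. If $k$ or $k'$ equals $\ks$, use
$G\ge0$.

In the remaining case, $s,s'\le2\ell^\star-1$ and $s+s'\ge2\ell^\star+2$. In particular,
$s,s'\ge3$. Now
\[
\phi(s')=(\Da-\eps)+\delta_3+\dots+\delta_{s'-1}.
\]
The $s'-3\ge2\ell^\star-1-s$ increments on the right are positive, and they dominate
$\delta_s,\dots,\delta_{2\ell^\star-2}$ term by term. Hence
$\phi(s)+\phi(s')\ge\phi(2\ell^\star-1)+\Da-\eps=G(\ks)$.
\end{proof}

A particle of type 1 is adjacent to at most one group. The energy of a configuration is
therefore the sum of the energies of its groups, each taken with its adjacent particles of
type 1, plus $\Da$ for every other particle. If all groups have at most $\ks$ particles, then
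Lemma~\ref{l:min} gives
\begin{equation}\label{e:stab}
H(\xi)\ge\min\{\Da,H_1/(5\ks)\}\,|\xi| .
\end{equation}
So the class $\cC$ of Theorem~\ref{t:two} is indeed a vapour.

\subsection{The cheapest exit}\label{s:gate}

Consider a hop from $\xi\in\cS$ to $\xi'\notin\cS$. If all groups of $\xi'$ have at most $\ks$
particles, then some cluster of $\xi'$ has energy at least $\Gamma_\infty$. By \eqref{e:stab},
$H(\xi')\ge\Gamma_\infty$.

Otherwise a particle of type 2 hops, say from $x$ to $x'$, and $\xi$ contains $k>\ks$ particles
of type 2. Besides the group of the hopping particle, $\xi$ then has $n\ge1$ further groups, of
sizes $k_1,\dots,k_n\le\ks$. These are at distance $>2$ from both $x$ and $x'$. Remove from
$\xi$ the hopping particle, these $n$ groups and their adjacent particles of type 1, and call
the rest $\xi_0$. Let $j,j'\le3$ be the numbers of neighbours of $x$ and $x'$ that carry a
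particle of type 1. The level of the hop is at least
\begin{equation}\label{e:level}
\sum_{i=1}^nH_{k_i}+H(\xi_0)+\Db-U\min\{j,j'\}.
\end{equation}

Write $\xi_0=\chi+\chi'$, where $\chi$ consists of the particles of type 2 on the sublattice of
$x$ and the particles of type 1 on the other sublattice. There are no bonds between $\chi$ and
$\chi'$. Let $p$ and $p'$ be their numbers of particles of type 2, so that $p+p'+1\le\ks$.

Add to $\chi$ a particle of type 2 at $x$, and particles of type 1 at the $4-j$ neighbours of
$x$ that are empty in $\chi$. This raises the energy by at most $\Db+(4-j)\Da-4U=H_1-j\Da$. By
Lemma~\ref{l:min}(a), therefore, $H(\chi)\ge G(p+1)+j\Da$. In the same way,
$H(\chi')\ge G(p'+1)+j'\Da$.

By \eqref{e:hstar} and repeated use of Lemma~\ref{l:min}(c), the quantity \eqref{e:level} is at
least
\[
h^\star+nH_1+G(p+1)+G(p'+1)+\sum_{i=1}^nG(k_i)\ge h^\star+nH_1+G(\min\{k-n,\ks\}).
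\]
Since $k-n\ge\ks-(n-1)$, Lemma~\ref{l:min}(b) bounds the last term from below by
$G(\ks)-(n-1)H_1$. The level is thus at least $h^\star+H_{\ks}=\Gamma_\infty$.

\subsection{A reference chain}\label{s:ref}

The droplet $g_1$ is abundant, because $H_1\le\Theta_0<\Theta$. So is a single particle of
type 1. For large $k$ we have $H(g_k)\le0$, and hence $g_k\notin\cS$. It therefore suffices to
join $g_k$ to $g_{k+1}$ by a chain of $\Gamma_\infty$-links.

We will use an abundant $c$ with $H(c)=\Theta_0\le H_{\ks}$ and $h(c)\le h^\star$. Then
\[
\max\{H_k,H(c)\}+h(c)\le\Gamma_\infty ,
\]
as Definition~\ref{d:acc}(c) requires. Since $2\Da\le\Gamma_\infty$, the arrival or departure
of a single particle of type 1 is a $\Gamma_\infty$-link whenever the energy stays below
$\Gamma_\infty$ with that particle far away and on its way. So it is enough to keep the energy
at most $H_k+h^\star$.

Use the coordinates $(u,v)=(x_1-x_2,x_1+x_2)$, in which neighbouring sites differ by
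$(\pm1,\pm1)$. After a lattice symmetry we may assume the following.
\begin{itemize}
\item The new particle of type 2 is to be placed at $(1,1)$.
\item $g_k$ lies in $\{v\le0\}\cup\{u\le0,\,v\le2\}$ and has particles of type 1 at $(0,0)$ and
$(2,0)$.
\item The site $(0,2)$ is empty if a new bar is being started. Otherwise it carries a particle
of type 1 whose only bond is with $(-1,1)$.
\end{itemize}

\medskip\noindent{\bf The case $\Da\ge U/2$.}
Let $c$ be a single particle of type 2, and follow the reference path of
\cite[Section 4.1]{HNT2}. Bring $c$ along the diagonal $u=v$ to $(1,1)$. The energy is at most
$H_k+\Db$ on the way, and at most $H_k+\Db-2U$ at the end. Then bring particles of type 1 to
$(0,2)$, if it is empty, and to $(2,2)$. As $\Da<U$, the energy stays below
$H_k+\Db=H_k+h^\star$.

\medskip\noindent{\bf The case $\Da<U/2$.}
Let $c$ consist of $g_1$ and two \emph{spare} particles of type 1, which have no bonds and can
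walk around $g_1$ at no cost. Then $H(c)=H_1+2\Da=\Theta_0$. While the seven particles of $c$
are present, the energy is at most $H_k+\Db+6\Da-3U=H_k+h^\star$ provided there are at least
three bonds more than in $g_k$.

We first move $c$. In the original coordinates, let the particle of type 2 be at $x$, and let
$b,b'$ be perpendicular unit vectors. Move the particle at $x+b$ to $x+2b$. Walk the spare
particles to $x+b\pm b'$. Let the particle of type 2 hop to $x+b$, and move the particle at
$x-b$ to $x$. The particles at $x\pm b'$ are the new spare ones, and after repositioning them
we have reached $c^b$. There are at least three bonds throughout, so $h(c)\le h^\star$.

In this way bring $c$ along the diagonal until its particle of type 2 is at $(3,3)$. Then
proceed as follows. After each step we record the number of bonds in excess of those of $g_k$.
\begin{enumerate}
\item Move the particle at $(2,2)$ to $(1,1)$. (Three.)
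\item Walk one spare particle via $(0,4)$, $(1,3)$, $(2,2)$ to $(3,1)$, and the other via
$(0,4)$ to $(1,3)$. (At least three throughout.)
\item Let the particle of type 2 hop from $(3,3)$ to $(2,2)$. (Three.)
\item Move the particle at $(4,4)$ to $(3,3)$. (Four.)
\item If $(0,2)$ is occupied, move that particle to $(-1,3)$. (Three or four.)
\item Move the particle at $(1,1)$ to $(0,2)$. This breaks one bond, and restores the bond
broken in step 5 if there was one. (Three.)
\item Let the particle of type 2 hop from $(2,2)$ to $(1,1)$. (Three.)
\item Move the particle at $(3,3)$ to $(2,2)$. (Four.)
\end{enumerate}
The result is $g_{k+1}$, together with unbound particles of type 1 at $(2,4)$, $(4,2)$,
$(1,3)$, $(3,1)$ and possibly $(-1,3)$. These can walk away one after another, in this order,
without raising the energy. Hence $\Gamma_+\le\Gamma_\infty$. \qed

\section{Proof of Theorem~\ref{t:disc}: nearly sticky discs}\label{s:discs}

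We use the following theorem of Harborth \cite{Ha}; see also \cite{HR}. Among $k$ points of the
plane at mutual distance at least $1$, at most $\lfloor3k-\sqrt{12k-3}\rfloor$ pairs are at
distance $1$. Equality holds for the first $k$ points of the spiral that fills the concentric
hexagons of the triangular lattice one after another.

In this section put
\[
F(x)=\sqrt{12x-3}-\eps x,\qquad H_k=\big\lceil\sqrt{12k-3}\,\big\rceil-\eps k .
\]
Then $F$ is concave, $F(k)\le H_k<F(k)+1$, and $H_1=\Delta$. Let $\ks$ maximise $H_k$, and put
$\Gamma_0=H_{\ks}+\Delta$. For $k\le18$ we have $H_k<F(18)+1<24-48\eps=H_{48}$, so $\ks\ge19$.
By concavity, $H_k>0$ for $k\le\ks$.

\begin{lemma}\label{l:hex}
If $1\le k'\le k\le\ks$ and $k+k'>\ks$, then $H_k+H_{k'}\ge\Gamma_0$.
\end{lemma}

\begin{proof}
For $j=1,\dots,9$, the numbers $\lceil\sqrt{12j-3}\,\rceil$ are $3,5,6,7,8,9,9,10,11$. For
$j\ge2$ they increase by at most $1$ at each step. So if $k'\le9$, then
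\[
H_{\ks}-H_k\le(k'-1)(1-\eps)\le H_{k'}-H_1 .
\]
If $k'\ge10$, it suffices to show that $F(k)+F(k')\ge F(\ks)+4$. By concavity and symmetry, we
need only check the extreme points $(\ks,\ks)$, $(\ks,10)$ and $(\ks-9,10)$. The first two
follow from $F(10)>8$ and $F(\ks)>H_{10}-1>7$. The third follows from
\[
F(\ks)-F(\ks-9)\le F(19)-F(10)<4.2-9\eps<F(10)-4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disc}]
By compactness there is a $w\in(0,\frac12)$ such that, among $k\le\ks$ points at mutual
distance at least $1-w$, the number of pairs at distance at most $1+w$ still obeys Harborth's
bound. Take $M=\Gamma_0+(\ks)^2$. Then a configuration with $k\le\ks$ particles has energy at
least $H_k$ if no pair is closer than $1-w$, and at least $\Gamma_0$ otherwise.

Consider the class of non-empty configurations with at most $\ks$ particles and energy
$<\Gamma_0$. Its members have energy at least $\min_{k\le\ks}H_k>0$. By Lemma~\ref{l:hex}, it
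is closed under the three operations at level $\Gamma_0$, so it contains $\cA_{\Gamma_0}$.
Hence $\cA_{\Gamma_0}$ is dilute and $\Gamma\ge\Gamma_0$.

The first $k$ points of the spiral have energy $H_k$. The next point lies on the boundary of a
hexagon that contains them all. A particle can be brought there from infinity along an outward
normal of the hexagon, staying at distance at least $1$ from the others. This path has level at
most $H_k+\Delta\le\Gamma_0$. Since $H_k\to-\infty$, we get $\Gamma=\Gamma_0$.

For $\Theta>\Delta$ single particles are abundant, and the same construction gives
$\Gamma_+\le\Gamma_0$. The lifetime exponent now follows from Proposition~\ref{p:low} and
Corollary~\ref{c:upper}.
\end{proof}

\end{document}
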